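\documentclass{amsart}
\usepackage{geometry,amsmath,amssymb,amsthm,float,hyperref}

\title[Homogeneous Legendrian Subvarieties of Nilpotent Orbits]{A Direct Proof of the Classification of Homogeneous Legendrian Subvarieties of Nilpotent Orbits}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{coro}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{prob}{Problem}
\numberwithin{equation}{section}

\def\CC{\mathbb{C}}
\def\PP{\mathbb{P}}
\def\bfr{\mathfrak{b}}
\def\gfr{\mathfrak{g}}
\def\hfr{\mathfrak{h}}
\def\lfr{\mathfrak{l}}
\def\mfr{\mathfrak{m}}
\def\qfr{\mathfrak{q}}
\def\sfr{\mathfrak{s}}
\def\tfr{\mathfrak{t}}
\def\ufr{\mathfrak{u}}
\def\fsl{\mathfrak{sl}}
\def\fso{\mathfrak{so}}
\def\fsp{\mathfrak{sp}}
\def\Zl{Z_{\mathrm{long}}}
\def\Zs{Z_{\mathrm{short}}}
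\def\Omin{\mathcal{O}_{\mathrm{min}}}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\begin{abstract}
Kwon classified the projective Legendrian subvarieties of projectivized nilpotent orbits on which the stabilizer in the adjoint group acts transitively. His proof rests on Merkulov's Legendre moduli spaces and on the Manturov--Wolf--Kr\"amer classification of isotropy irreducible spaces. We give a short Lie-theoretic proof of the full classification that uses neither.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

All varieties and Lie algebras are complex. Let $\sfr$ be a semi-simple Lie algebra with adjoint group $S$ and Killing form $b$. A \emph{nilpotent orbit} in $\PP(\sfr)$ is the $S$-orbit of a line spanned by a nilpotent element. It carries an invariant contact structure, and this paper concerns the following problem.

\begin{prob}\label{prob}
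Given a nilpotent orbit $Z\subset\PP(\sfr)$ with $\dim Z>1$, find all projective Legendrian subvarieties $O\subset Z$ on which $\mathrm{Stab}_S(O)$ is transitive.
\end{prob}

We call such an $O$ a \emph{homogeneous Legendrian subvariety}. Problem~\ref{prob} was solved by Kwon \cite{Kw}. Our purpose is to give a simpler proof of his solution.

\subsection{Preliminaries}

The contact hyperplane at $[v]\in Z$ is the image of $\{[x,v]: b(x,v)=0\}$ in $T_{[v]}Z\simeq[\sfr,v]/\CC v$; see \cite[\S2]{Be}. A smooth subvariety $O\subset Z$ is \emph{integral} if its tangent spaces lie in these hyperplanes, and \emph{Legendrian} if in addition $\dim Z=2\dim O+1$. For simple $\sfr$, the orbits of the long and short root spaces are written $\Zl$ and $\Zs$. The first is the \emph{adjoint variety}, the only closed orbit in $\PP(\sfr)$.

Two parts of the answer predate \cite{Kw}. In type $C$ the adjoint variety is a projective space, and the solutions are the subadjoint varieties \cite{Bu1,LM}. In every type, examples come from an involution of $\sfr$. We write $\sfr_{\pm1}$ for its eigenspaces and call the subalgebra $\sfr_{+1}$ \emph{symmetric}. By an observation of Kostant and Rallis \cite{KR}, the highest weight orbits of $\sfr_{+1}$ in $\PP(\sfr_{-1})$ are Legendrian. The main task is to find the remaining examples.

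\subsection{Main results and outline}

The following are \cite[Theorems 1.1 and 1.2]{Kw}, together with their converses. Pairs $(\sfr,\lfr)$ are listed up to isomorphism.

\begin{theorem}[Kwon]\label{thm:adjoint}
Let $\sfr\ne A_1$ be simple. The homogeneous Legendrian subvarieties of $\Zl$ are exactly the highest weight orbits in $\PP(V)$ for the following reductive subalgebras $\lfr$ and irreducible $\lfr$-submodules $V\subset\sfr$.
\begin{enumerate}
\item $\lfr=\sfr_{+1}$ is symmetric, $V\subset\sfr_{-1}$, and $(\sfr,\lfr)$ is none of $(C_l,C_p\oplus C_{l-p})$, $(A_{2l-1},C_l)$, $(\fso_{l+1},\fso_l)$, $(F_4,B_4)$, $(E_6,F_4)$.
\item $\lfr$ is not symmetric, $V=\lfr^\perp$, $\sfr=\lfr\oplus V$, and the triple is one of the following, where $l\ge3$.
\[
\begin{array}{c|ccc||c|ccc}
 &\sfr&\lfr&V& &\sfr&\lfr&V\\ \hline
\mathrm{(a)}&C_2&A_1&V(6\pi_1)&\mathrm{(g)}&A_{2l-1}&A_1\oplus A_{l-1}&\fsl_2\otimes\fsl_l\\
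\mathrm{(b)}&C_7&C_3&V(2\pi_3)&\mathrm{(h)}&A_{15}&D_5&V(\pi_4+\pi_5)\\
\mathrm{(c)}&C_{10}&A_5&V(2\pi_3)&\mathrm{(i)}&A_9&A_4&V(\pi_2+\pi_3)\\
\mathrm{(d)}&C_{16}&D_6&V(2\pi_5)&\mathrm{(j)}&D_8&B_4&V(\pi_3)\\
\mathrm{(e)}&C_{28}&E_7&V(2\pi_7)&\mathrm{(k)}&D_{2l}&A_1\oplus C_l&\fsl_2\otimes\Lambda^2_0\CC^{2l}\\
\mathrm{(f)}&C_l&A_1\oplus\fso_l&\fsl_2\otimes S^2_0\CC^l&\mathrm{(l)}&E_7&A_1\oplus F_4&\fsl_2\otimes\CC^{26}
\end{array}
\]
\end{enumerate}
\end{theorem}

\begin{theorem}[Kwon]\label{thm:general}
Let $Z$ be a nilpotent orbit of dimension $>1$ for a semi-simple Lie algebra $\tilde\sfr$, and let $\sfr$ be the smallest ideal with $Z\subset\PP(\sfr)$. The homogeneous Legendrian subvarieties of $Z$ are the same for $\tilde\sfr$ and for $\sfr$.
\begin{enumerate}
\item If $\sfr$ is simple and $Z=\Zl$, they are given by Theorem~\ref{thm:adjoint}.
\item Otherwise $Z$ is quasi-projective but not projective, and they are exactly the highest weight $\lfr$-orbits in $\PP(V)$ in the following list.
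\[
\begin{array}{c|cccc}
 &\sfr&\lfr&V&Z\\ \hline
\mathrm{(a)}&\lfr'\oplus\lfr'\ (\lfr'\text{ simple})&\mathrm{diag}(\lfr')&\lfr'&\PP(\Omin\times\Omin)\\
\mathrm{(b)}&C_l&C_p\oplus C_{l-p}\ (0<p<l)&\CC^{2p}\otimes\CC^{2l-2p}&\Zs\\
\mathrm{(c)}&A_{2l-1}\ (l\ge2)&C_l&\Lambda^2_0\CC^{2l}&Z_{[2^2,1^{2l-4}]}\\
\mathrm{(d)}&\fso_{l+1}\ (l\ge3)&\fso_l&\CC^l&Z_{[3,1^{l-2}]}\\
\mathrm{(e)}&F_4&B_4&V(\pi_4)&\Zs\\
\mathrm{(f)}&E_6&F_4&\CC^{26}&Z_{2A_1}\\
\mathrm{(g)}&B_3&G_2&\CC^7&Z_{[3,2^2]}
\end{array}
\]
In all rows $V=\lfr^\perp$ and $\sfr=\lfr\oplus V$. The subalgebra $\lfr$ is symmetric exactly in \textup{(a)--(f)}. In \textup{(d)}, $Z=\Zs$ for even $l$.
\end{enumerate}
\end{theorem}

In Theorem~\ref{thm:adjoint}(2.f), $V$ is the Cartan square of $\CC^2\otimes\CC^l$, as in \cite[Table 1]{Kw}. In Theorem~\ref{thm:general}(2.d), \cite{Kw} also lists $l=2$. There $Z$ is a conic, which the convention $\dim Z>1$ of that paper excludes.

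Kwon's proof has three stages. Merkulov's deformation theory \cite{Me} shows that $S/\mathrm{Stab}_S(O)$ has irreducible isotropy representation. The classification of Manturov, Wolf and Kr\"amer \cite{Ma,Wo1,Kr} then supplies 38 non-symmetric pairs and families of pairs. Finally the nilpotent orbit is determined for each of them, and dimensions are compared.

In Section~\ref{sec:contact} we replace the first stage by a tangent space computation. It rests on the principle that a Hamiltonian vanishing on a Lagrangian has flow tangent to it, which Buczy\'nski applied to Legendrian varieties in \cite{Bu1,Bu2}. Our working criterion \eqref{eq:L} is obtained for adjoint varieties in \cite[\S5.1]{Kw}, but is not used there for the classification. Section~\ref{sec:sym} treats symmetric pairs, much as in \cite{Kw}; the five exceptions in Theorem~\ref{thm:adjoint}(1) are also known from real nilpotent orbits \cite{Ok}.

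Section~\ref{sec:nonsym} replaces the other two stages. We impose the Legendrian condition from the start, so isotropy irreducible pairs never have to be classified. For non-symmetric $\lfr$ there are three cases.
\begin{itemize}
\item If $\lfr$ is not simple, one weight computation gives $V=\fsl_2\otimes M$. This leads to the pairs that Tits \cite{Ti} built from Jordan algebras.
\item If $\lfr$ is simple and $\sfr$ is classical, the defining module of $\sfr$ is a small $\lfr$-module, and a short table settles the matter.
\item If $\lfr$ is simple and $\sfr$ is exceptional, a trace computation gives a contradiction.
\end{itemize}
The identity \eqref{eq:casimir} used in the last case is the known criterion for a conformal embedding at level one \cite{AGO,AP}; we derive it directly. Section~\ref{sec:proof} assembles the proof, and Section~\ref{sec:tables} holds two numerical tables.

Besides textbook facts on root systems, representations and nilpotent orbits \cite{Bo,CM}, we quote the list of involutions, the list of irreducible modules no larger than the adjoint module, and Tits's model of $E_7$. Each is stated where it is used.

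\subsection{Conventions}

Varieties are irreducible, and $\perp$ refers to the Killing form. The fundamental weights $\pi_i$ are numbered as in \cite{Bo}, which differs from \cite{Kw} in types $E$ and $F$. The irreducible module with highest weight $\lambda$ is $V(\lambda)$, and $S^k_0$, $\Lambda^k_0$ denote trace-free parts. Nilpotent orbits are labelled by Jordan type or Bala--Carter type \cite{CM}, and $\Omin$ is the orbit of a long root vector. For $X\subset\PP(\sfr)$, we write $\hat X\subset\sfr\setminus\{0\}$ for the cone over $X$.

\section{Contact geometry and stabilizers}\label{sec:contact}

In this section we find the stabilizer of a homogeneous Legendrian subvariety. For $v\in\hat Z$, the tangent space $T_v\hat Z=[\sfr,v]$ carries the Kirillov--Kostant symplectic form
\[
\omega([x,v],y)=b(x,y)\qquad(x\in\sfr,\ y\in[\sfr,v]).
\]

\begin{lemma}\label{lem:criterion}
Let $Q\subset S$ be a connected algebraic subgroup with Lie algebra $\qfr$, and let $0\ne v\in[\qfr,v]$. Then $Z=S\cdot[v]$ is a nilpotent orbit. The orbit $O=Q\cdot[v]$ is integral if and only if $v\in\qfr^\perp$, and in that case $2\dim O+1\le\dim Z$. It is Legendrian if and only if $T_v\hat O=[\qfr,v]$ is Lagrangian, that is,
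\begin{equation}\label{eq:L}
[\sfr,v]\cap\qfr^\perp=[\qfr,v].
\end{equation}
\end{lemma}

\begin{proof}
An eigenvector of some $\ad x$ with nonzero eigenvalue is nilpotent. By definition and homogeneity, $O$ is integral exactly when $v\in\qfr^\perp$. This is equivalent to $[\qfr,v]\subset\qfr^\perp$, since $\qfr^\perp$ is $\qfr$-stable and $v\in[\qfr,v]$. The $\omega$-orthogonal of $[\qfr,v]$ is $[\sfr,v]\cap\qfr^\perp$. So $O$ is integral exactly when $[\qfr,v]$ is isotropic, and the rest follows by counting dimensions.
\end{proof}

\begin{proposition}\label{prop:stabilizer}
Let $O\subset Z$ be a homogeneous Legendrian subvariety, $Q$ the identity component of its stabilizer, and $V$ the span of $\hat O$. Then $V$ is irreducible under a Levi subgroup of $Q$, its highest weight orbit is $O$, and $\qfr=V^\perp$.
\end{proposition}

\begin{proof}
A Borel subgroup of $Q$ fixes a point $[v]$ of the projective variety $O$. The unipotent radical of $Q$ fixes $v$ and is normal, so it acts trivially on $V$. Thus $V$ is generated under a Levi subgroup by the highest weight vector $v$, which proves the first two claims. The weight of $v$ is nonzero because $\dim O>0$. So Lemma~\ref{lem:criterion} applies: $\hat O$ is Lagrangian and $\qfr\subset V^\perp$.

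Conversely, let $x\in V^\perp$ and $w\in\hat O$. For $y\in T_w\hat O\subset V$ we have $\omega([x,w],y)=b(x,y)=0$. Hence $[x,w]\in T_w\hat O$. The flow of $x$ therefore preserves $O$, so $x\in\qfr$.
\end{proof}

\begin{coro}\label{cor:cases}
Suppose also that $\hat Z$ lies in no proper ideal of $\sfr$. Then one of the following holds.
\begin{enumerate}
\item $\sfr=\sfr^{-1}\oplus\sfr^0\oplus\sfr^1$ is simple and graded, $\qfr=\sfr^0\oplus\sfr^1$, and $V=\sfr^1$.
\item $\sfr=\lfr'\oplus\lfr'$ with $\lfr'$ simple, $\qfr$ is the diagonal, and $V$ is the antidiagonal.
\item $\sfr$ is simple, $\qfr$ is semi-simple, and $\sfr=\qfr\oplus V$.
\end{enumerate}
\end{coro}

\begin{proof}
The subalgebra $\qfr$ is maximal, because $\sfr/\qfr\simeq V^*$ is irreducible. It contains no nonzero ideal of $\sfr$, since the complementary ideal would contain $V$, hence $\hat Z$.

Let $\ufr$ be the Lie algebra of the unipotent radical of $Q$. It kills every composition factor of the $\qfr$-module $\sfr$, so $\ufr\subset\qfr^\perp=V$. Suppose $\ufr\ne0$. Then $\ufr=V$. Choose a Borel subalgebra $\bfr$ with $\ufr\subset[\bfr,\bfr]$. Then $\qfr=\ufr^\perp\supset\bfr$, so $\qfr$ is parabolic. Its nilradical $\ufr$ is irreducible and meets every simple ideal of $\sfr$ nontrivially. This gives (1).

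Suppose $\ufr=0$. Then $b$ is non-degenerate on $\qfr$, and $\sfr=\qfr\oplus V$. The kernel of $\qfr$ on $V$ is an ideal of $\sfr$, hence zero. The center of $\qfr$ acts on $V$ by scalars that are skew for $b$, hence by zero. So $\qfr$ is semi-simple, and (3) holds if $\sfr$ is simple.

Otherwise write $\sfr=\sfr'\oplus\sfr''$ with nonzero ideals and $\sfr'$ simple. By maximality, $\qfr+\sfr'=\qfr+\sfr''=\sfr$. Then $\qfr\cap\sfr'$ and $\qfr\cap\sfr''$ are ideals of $\sfr$, hence zero. So $\qfr$ is the graph of an isomorphism $\sfr'\to\sfr''$, which gives (2).
\end{proof}

The next remark usually suffices to identify $Z$.

\begin{lemma}\label{lem:root}
Let $\sfr=\lfr\oplus V$, with $\sfr$ simple, $\lfr$ a semi-simple subalgebra and $V$ an irreducible $\lfr$-submodule. If the highest weight of $V$ is neither zero nor a root of $\lfr$, then a highest weight vector $v$ is a root vector of $\sfr$. In particular $[v]\in\Zl$ if $\sfr$ is simply laced.
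\end{lemma}

\begin{proof}
The line $\CC v$ is an entire weight space in $\sfr$ for a Cartan subalgebra $\tfr$ of $\lfr$. It is therefore stable under any Cartan subalgebra of $\sfr$ containing $\tfr$.
\end{proof}

\section{Legendrian subvarieties arising from symmetric pairs}\label{sec:sym}

We recall the involutions of a simple Lie algebra $\sfr$, with $\lfr=\sfr_{+1}$; see \cite[Ch.~X, \S5]{He} and \cite[\S\S8.10--8.11]{Wo2}. Up to conjugacy, an inner involution acts on each root space by the parity of the coefficient of a fixed simple root $\alpha$, whose coefficient in the highest root is $1$ or $2$. This gives the first two of the following three types.
\begin{enumerate}
\item[(I)] The coefficient is $1$. Then $\sfr_{-1}$ is the sum of two non-isomorphic irreducible modules, one containing the highest root space and the other the lowest.
\item[(II)] The coefficient is $2$. Then $\sfr_{-1}$ is irreducible with highest weight $-\alpha$, for a suitable Borel subalgebra of $\lfr$.
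\item[(III)] The involution is outer. Then $\sfr$ is simply laced, and $(\sfr,\lfr,\sfr_{-1})$ is one of
\begin{gather*}
(\fsl_l,\fso_l,S^2_0\CC^l),\quad(\fsl_{2l},\fsp_{2l},\Lambda^2_0\CC^{2l}),\quad(E_6,C_4,\Lambda^4_0\CC^8),\quad(E_6,F_4,\CC^{26}),\\
(\fso_{p+q},\fso_p\oplus\fso_q,\CC^p\otimes\CC^q)\quad(p\ge q\text{ both odd}).
\end{gather*}
\end{enumerate}

\begin{proposition}\label{prop:sym}
Let $\lfr$ be a symmetric subalgebra of a simple $\sfr\ne A_1$, or the diagonal in $\sfr=\lfr'\oplus\lfr'$ with $\lfr'$ simple. The highest weight orbit $O$ of an irreducible submodule $V\subset\sfr_{-1}$ is Legendrian in $Z=S\cdot O$. For the pairs of Theorem~\ref{thm:general}\textup{(2.a--f)}, $Z$ is the orbit listed there. For all other pairs, $Z=\Zl$.
\end{proposition}

\begin{proof}
A highest weight vector $v\in V$ has nonzero weight. We have $[\lfr,v]\subset\sfr_{-1}=\lfr^\perp$ and $[\sfr_{-1},v]\subset\lfr$, so \eqref{eq:L} holds for $\lfr$. It remains to find $Z$.

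For the diagonal, $v=(e,-e)$ with $e\in\Omin$, which gives (2.a). In type (I), $O$ contains a long root space. In type (II), $Z$ is $\Zl$ or $\Zs$ according to the length of $\alpha$. The short simple roots with coefficient $2$ are $\alpha_p$ in $C_l$ for $p<l$, the last root in type $B$, and $\alpha_4$ in $F_4$. They give (2.b), (2.d) with $l$ even, and (2.e).

In type (III), Lemma~\ref{lem:root} gives $Z=\Zl$ except for (2.c), (2.d) with $l$ odd, and (2.f). In (2.c), $v=u_1\wedge u_2$ for an isotropic plane $\langle u_1,u_2\rangle$, so the endomorphism $v$ has rank $2$ and square zero. In (2.d), for either parity, $v=u\wedge e$ with $u\in\CC^l$ isotropic and $e$ a unit vector orthogonal to $\CC^l$. Its Jordan type is $[3,1^{l-2}]$. In (2.f), $\dim O=15$, so $\dim\hat Z=32$. The only nilpotent orbit of this dimension in $E_6$ is $2A_1$ \cite[\S8.4]{CM}.
\end{proof}

\section{Classification of non-symmetric Legendrian pairs}\label{sec:nonsym}

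In this section a \emph{pair} $(\gfr,\hfr)$ consists of a simple Lie algebra and a semi-simple subalgebra such that $\mfr=\hfr^\perp$ is an irreducible $\hfr$-module. As in Corollary~\ref{cor:cases}, $\hfr$ is maximal in $\gfr$ and acts faithfully on $\mfr$. The pair is symmetric exactly when $[\mfr,\mfr]\subset\hfr$.

Fix a Cartan subalgebra $\tfr\subset\hfr$ of dimension $r$, with roots $\Phi$ and positive roots $\Phi^+$. Let $v\in\mfr$ be a highest weight vector, of weight $\rho$. Let $O_\mfr\subset Z_\mfr$ be the orbits of $[v]$ under the groups of $\hfr$ and $\gfr$. We call the pair \emph{Legendrian} if $O_\mfr$ is Legendrian in $Z_\mfr$.

Put $n=\dim O_\mfr$, and write $2n_0+1$ for the dimension of the adjoint variety $\Zl$ of $\gfr$. Thus
\[
\begin{array}{c|cccccccc}
\gfr&\fsl_N&\fso_N&\fsp_N&G_2&F_4&E_6&E_7&E_8\\ \hline
n_0&N-2&N-4&N/2-1&2&7&10&16&28
\end{array}
\]
By Lemma~\ref{lem:criterion}, $O_\mfr$ is always integral. So a pair with $Z_\mfr=\Zl$ is Legendrian exactly when $n=n_0$. Since $\Zl$ is the smallest orbit, every Legendrian pair satisfies
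\begin{equation}\label{eq:bound}
n_0\le n\le|\Phi^+|.
\end{equation}

As $\mfr$ is self-dual, it has a lowest weight vector $v^*$ of weight $-\rho$. Write
\[
h=[v,v^*]=a+z,\qquad a\in\tfr,\quad z\in\mfr\text{ of weight }0.
\]
For a simple root $\alpha$, let $E_\alpha$ be the adjoint action of a corresponding root vector. These operators kill $v$, so every monomial $E$ in them satisfies
\begin{equation}\label{eq:raise}
Eh=[v,Ev^*].
\end{equation}

\begin{lemma}\label{lem:z}
If the pair is not symmetric, then $z\ne0$. In particular $\rho$ lies in the root lattice.
\end{lemma}

\begin{proof}
Suppose $z=0$. The vectors $Ev^*$ span $\mfr$, so $[v,\mfr]\subset\hfr$ by \eqref{eq:raise}. The submodule $\{x\in\mfr:[x,\mfr]\subset\hfr\}$ is then nonzero, hence equal to $\mfr$.
\end{proof}

None of the pairs in the next two propositions occurs in the list of symmetric pairs of Section~\ref{sec:sym}.

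\subsection{Non-simple subalgebras}

\begin{proposition}\label{prop:nonsimple}
The non-symmetric Legendrian pairs with $\hfr$ not simple are those of Theorem~\ref{thm:adjoint}\textup{(2.f, g, k, l)}. They have $Z_\mfr=\Zl$.
\end{proposition}

\begin{proof}
Write $\hfr=\hfr_1\oplus\hfr_2$ with nonzero ideals, and accordingly $\rho=\rho_1+\rho_2$. Both $\rho_i$ are nonzero by faithfulness. Since $z\ne0$, some monomial $E$ of weight $\rho$ sends $z$ to a nonzero multiple of $v$. It has factors from both ideals, and factors from different ideals commute. Hence $E_{\beta_1}E_{\beta_2}z\ne0$ for some simple roots $\beta_i$ of $\hfr_i$.

Consider $y=E_{\beta_1}E_{\beta_2}h\ne0$. Its weight $\beta_1+\beta_2$ is not a weight of $\hfr$, so $y\in\mfr$. Also $y\in[\gfr,v]$ by \eqref{eq:raise}. Now \eqref{eq:L} gives $y\in[\hfr,v]$. Therefore
\[
(\beta_1-\rho_1)+(\beta_2-\rho_2)\in\Phi\cup\{0\},
\]
and one of the two terms vanishes, say $\rho_1=\beta_1$. A dominant simple root is an isolated node of the Dynkin diagram. By faithfulness, $\hfr_1=\fsl_2$ and $\mfr=\fsl_2\otimes M$ for an $\hfr_2$-module $M$. In particular $\hfr_2$ is the centralizer of $\hfr_1$ in $\gfr$.

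The coroot $\xi=\beta_1^\vee$ has eigenvalues $0,\pm2$ on $\gfr$. So $\xi/2$ is conjugate to the fundamental coweight of a node with coefficient $1$ in the highest root. As $\xi$ is conjugate to $-\xi$, this node is fixed by $-w_0$, where $w_0$ is the longest element of the Weyl group. Up to isomorphism, it is the first node of $\fso_N$, the middle node of $A_{2l-1}$, or the last node of $C_l$, $D_{2l}$ or $E_7$, with $l\ge3$.

By Mal'cev's theorem \cite[\S3.4]{CM}, $\xi$ determines $\hfr_1$ up to conjugacy. It thus suffices to exhibit one model for each node. The first node of $\fso_N$ gives the symmetric subalgebra $\fso_3\oplus\fso_{N-3}$. The other models are
\[
\begin{array}{c|c|c|c|c}
\gfr&\hfr_2&M&n&n_0\\ \hline
\fsp(\CC^2\otimes\CC^l)&\fso_l&S^2_0\CC^l&1+(l-2)&l-1\\
\fsl(\CC^2\otimes\CC^l)&\fsl_l&\fsl_l&1+(2l-3)&2l-2\\
\fso(\CC^2\otimes\CC^{2l})&\fsp_{2l}&\Lambda^2_0\CC^{2l}&1+(4l-5)&4l-4\\
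E_7&F_4&\CC^{26}&1+15&16
\end{array}
\]
The last row is Tits's decomposition $E_7=F_4\oplus(\fsl_2\otimes J)$, where $J=\CC\oplus\CC^{26}$ is the exceptional Jordan algebra \cite{Ti}. In the first row $v$ is the square of a vector in $\CC^2\otimes\CC^l$, so $Z_\mfr=\Zl$. In the other rows the same holds by Lemma~\ref{lem:root}. Since $n=n_0$, all four are Legendrian.
\end{proof}

\subsection{Simple subalgebras of classical Lie algebras}

We need a standard consequence of Weyl's dimension formula.

\begin{lemma}[\cite{AVE,SK}]\label{lem:small}
Let $\hfr$ be simple and $U$ a nontrivial irreducible module with $\dim U\le\dim\hfr$. Up to an automorphism of $\hfr$, the module $U$ is the adjoint module, the defining module of a classical Lie algebra, or one of the following:
\begin{itemize}
\item for $\fsl_m$: $S^2\CC^m$ $(m\ge3)$, $\Lambda^2\CC^m$ $(m\ge5)$, $\Lambda^3\CC^m$ $(m=6,7,8)$;
\item for $\fsp_{2m}$: $\Lambda^2_0\CC^{2m}$ $(m\ge3)$, $\Lambda^3_0\CC^6$ $(m=3)$;
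\item for $\fso_m$: a spin or half-spin module $(m=7$ or $9\le m\le14)$;
\item for $G_2,F_4,E_6,E_7$: the module of dimension $7,26,27,56$, respectively.
\end{itemize}
\end{lemma}

\begin{proposition}\label{prop:classical}
The non-symmetric Legendrian pairs with $\hfr$ simple and $\gfr$ classical are those of Theorem~\ref{thm:adjoint}\textup{(2.a--e, h--j)}, which have $Z_\mfr=\Zl$, and $(B_3,G_2)$, which has $Z_\mfr=Z_{[3,2^2]}$.
\end{proposition}

\begin{proof}
Write $\gfr$ as $\fsl(U)$, $\fsp(U)$ or $\fso(U)$, with $\dim U\ge7$ in the last case. A minimal proper nonzero $\hfr$-submodule of $U$ would place $\hfr$ inside a proper parabolic subalgebra or, if it is non-degenerate for the form, inside a symmetric subalgebra. Both are impossible, as $\hfr$ is maximal, simple and not symmetric. So $U$ is irreducible. For the same reason $U$ is not self-dual when $\gfr=\fsl(U)$. Hence $\gfr$ is $\fsp(U)$, $\fso(U)$ or $\fsl(U)$ according as the $\hfr$-module $U$ is symplectic, orthogonal or neither. In particular $U$ is not a defining module of $\hfr$.

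If $r=1$, then \eqref{eq:bound} forces $\gfr=\fsp_4$ and $U=S^3\CC^2$. Let $r\ge2$. By \eqref{eq:bound}, we have $\dim U\le2|\Phi^+|+2\le\dim\hfr$ if $U$ is symplectic, and $\dim U\le|\Phi^+|+4<\dim\hfr$ otherwise. So Lemma~\ref{lem:small} applies, and $U$ is not the adjoint module.

The following modules violate \eqref{eq:bound}.
\[
\begin{array}{c|ccccc}
U&S^2\CC^m&\Lambda^3\CC^7&\Lambda^3\CC^8&\Lambda^2_0\CC^{2m}&\text{half-spin of }\fso_{14}\\ \hline
n_0&\binom{m+1}{2}-2&33&54&2m^2-m-5&62\\
|\Phi^+|&\binom m2&21&28&m^2&42
\end{array}
\]
The spin module of $\fso_7$ gives a symmetric subalgebra of $\fso_8$, by triality. That of $\fso_{11}$ gives a non-maximal subalgebra, since $\fso_{11}\subset\fso_{12}\subset\fsp_{32}$. There remain $G_2\subset\fso_7$ and the rows of Table~\ref{tab:classical}.

For each row of the table, let $u\in U$ and $u'\in U^*$ be highest weight vectors. According to the type of $\gfr$, consider
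\[
u^2\in S^2U,\qquad u\otimes u'\in\fsl(U),\qquad\text{or}\qquad u\wedge f_iu\in\Lambda^2U.
\]
In the last case $U=V(\pi_i)$, and $f_i$ is a root vector for $-\alpha_i$. This element is a long root vector of $\gfr$ and a highest weight vector for $\hfr$. Its weight, shown in the table, is not a weight of $\hfr$, so it is a multiple of $v$. Hence $Z_\mfr=\Zl$, and we must have $n=n_0$. This selects the eight labelled rows. Conversely, in those rows $\dim V(\rho)=\dim\gfr-\dim\hfr$. So $\hfr^\perp$ is irreducible, and we do obtain Legendrian pairs.

For $G_2\subset\fso_7$, the module $\mfr\simeq\CC^7$ consists of the cross products $x\mapsto u\times x$. The orbit $O_\mfr$ is the $5$-dimensional quadric of isotropic $u$. For such $u$ we have $u\times(u\times x)=\langle u,x\rangle u$, so $v^2$ has rank one. Thus $Z_\mfr$ is $Z_{[3,1^4]}$ or $Z_{[3,2^2]}$, of dimension $9$ or $11$. Lemma~\ref{lem:criterion} gives $\dim Z_\mfr\ge11$. Hence $Z_\mfr=Z_{[3,2^2]}$ and the pair is Legendrian.
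\end{proof}

\subsection{Simple subalgebras of exceptional Lie algebras}

Let $\hfr$ be simple, with highest root $\delta$ and Coxeter number $k=|\Phi|/r$. Thus $\dim\hfr=r(k+1)$.

\begin{lemma}\label{lem:inequality}
If the pair is not symmetric and $\rho\notin\Phi$, then
\begin{equation}\label{eq:ineq}
\frac{\dim\gfr}{n_0+3}\ \ge\ \frac{2r(k+1)}{k+2}.
\end{equation}
\end{lemma}

\begin{proof}
Let $(\ ,\ )$ be the invariant form on $\gfr$ for which long roots have squared length $2$. We measure $\tfr$-weights by its restriction to $\tfr$.

In a simple root lattice, the only nonzero vectors shorter than the long roots are the short roots. So $|\rho|\ge|\delta|$ by Lemma~\ref{lem:z}. Every $\tfr$-weight $\mu\ne\rho$ of $\gfr$ thus has $|\mu|\le|\rho|$, whence $(\mu,\rho)<(\rho,\rho)$. Extend $\tfr$ to a Cartan subalgebra of $\gfr$, and choose positive roots making $\rho$, viewed in $\tfr$, dominant. The highest root then restricts to $\rho$. So $v$ is a highest root vector of $\gfr$.

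Scale $v^*$ so that $(v,v^*)=1$. Then $(v,h,v^*)$ is an $\fsl_2$-triple, $(h,h)=2$, and $a\in\tfr$ is dual to $\rho$. Both $h$ and $a$ lie in the real span of the coroots of $\gfr$, and $z\ne0$. Therefore
\[
(\delta,\delta)\le(\rho,\rho)=(a,a)=2-(z,z)<2.
\]
The coroot $\delta^\vee$ has integer eigenvalues on all finite-dimensional $\gfr$-modules, so it lies in the coroot lattice of $\gfr$. This lattice is even. Hence $4/(\delta,\delta)=(\delta^\vee,\delta^\vee)$ is an even integer greater than $2$, and $(\delta,\delta)\le1$.

Let $\Omega=\sum(\ad x_i)^2$ for an orthonormal basis $(x_i)$ of $\hfr$. It acts by scalars $c$ on $\hfr$ and $c'$ on $\mfr$. The Killing form of $\hfr$ is $c\,(\ ,\ )$. Its trace on $\tfr$ gives $cr=\sum_{\alpha\in\Phi}(\alpha,\alpha)\le|\Phi|$, so $c\le k$. We claim that
\begin{equation}\label{eq:casimir}
c'=c+2.
\end{equation}
Under the triple $(v,h,v^*)$, the algebra $\gfr$ is the sum of one adjoint module, $2n_0$ two-dimensional modules and trivial modules. The operator
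\[
A=(\ad h)^2-\ad v\,\ad v^*-\ad v^*\ad v
\]
vanishes on the last two kinds, and acts by $2,-4,2$ on $v,h,v^*$. Let $P$ be the orthogonal projection onto $\hfr$. Since $v,v^*\in\mfr$, we get $PAx=-2(x,h)a$, so $\tr(PA)=-2(a,a)$. On the other hand, invariance gives $\tr(P\ad x\ad y)=(\Omega x,y)$ for all $x,y\in\gfr$. Thus
\[
\tr(PA)=(\Omega h,h)-2(\Omega v,v^*)=c(a,a)+c'(z,z)-2c'=(c-c')(a,a).
\]
This proves \eqref{eq:casimir}.

The same decomposition gives $\tr(\ad h)^2=4n_0+8$, so the Killing form of $\gfr$ is $(2n_0+4)(\ ,\ )$. Computing $\tr\Omega$ in two ways,
\[
(2n_0+4)\dim\hfr=c\dim\hfr+(c+2)(\dim\gfr-\dim\hfr).
\]
Hence $\dim\gfr/(n_0+3)=2\dim\hfr/(c+2)$, and $c\le k$ gives \eqref{eq:ineq}.
\end{proof}

\begin{proposition}\label{prop:exceptional}
Every Legendrian pair with $\hfr$ simple and $\gfr$ exceptional is symmetric.
\end{proposition}

\begin{proof}
Suppose first that $\rho\in\Phi$. If $\rho=\delta$, then $\dim\gfr=2\dim\hfr$. If $\rho$ is short, then $\dim\gfr$ is $(r+1)(2r+1)$, $4r^2-1$, $21$ or $78$, for $\hfr=B_r$, $C_r$, $G_2$ or $F_4$. Since $\dim\gfr\in\{14,52,78,133,248\}$, only $(E_6,F_4)$ with $\mfr=\CC^{26}$ is possible. There $\Lambda^2\mfr$ has irreducible summands of dimensions $52$ and $273$. It has no nonzero map to $\mfr$, so $[\mfr,\mfr]\subset\hfr$.

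Now suppose that $\rho\notin\Phi$ and the pair is not symmetric. Then \eqref{eq:ineq} holds, and $rk\ge2n_0$ by \eqref{eq:bound}. The right side of \eqref{eq:ineq} increases with $k$, and lies between $2r-2$ and $2r$ because $k>r$. So among simple Lie algebras with $rk\ge2n_0$, it is smallest for the lexicographically first $(r,k)$. Table~\ref{tab:exceptional} shows that even this value exceeds the left side, a contradiction.
\end{proof}

\section{Proof of Theorems \ref{thm:adjoint}--\ref{thm:general}}\label{sec:proof}

\begin{proof}
The adjoint group of $\tilde\sfr$ is the product of $S$ and a group acting trivially on $\sfr$. The Killing form of $\tilde\sfr$ restricts to that of $\sfr$. So neither the contact structure of $Z$ nor the homogeneity of a subvariety changes when we pass to $\sfr$. Every orbit is quasi-projective. A projective one is a highest weight orbit, hence the adjoint variety of a simple ideal.

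Let $O\subset Z$ be a homogeneous Legendrian subvariety. By Proposition~\ref{prop:stabilizer}, it is the highest weight orbit in $\PP(V)$ for a Levi subalgebra $\lfr$ of $\qfr$. In cases (1) and (2) of Corollary~\ref{cor:cases}, $\lfr$ is symmetric and $V\subset\sfr_{-1}$. In case (3), $(\sfr,\lfr)$ is a Legendrian pair with $V=\lfr^\perp$.

If $\lfr$ is symmetric, Proposition~\ref{prop:sym} places $O$ in Theorem~\ref{thm:adjoint}(1) or Theorem~\ref{thm:general}(2.a--f). If not, Propositions~\ref{prop:nonsimple}, \ref{prop:classical} and \ref{prop:exceptional} place it in Theorem~\ref{thm:adjoint}(2) or Theorem~\ref{thm:general}(2.g).

Conversely, Propositions~\ref{prop:sym}, \ref{prop:nonsimple} and \ref{prop:classical} show that every listed highest weight orbit is Legendrian in the stated nilpotent orbit. It is projective and homogeneous by construction.
\end{proof}

\section{Tables}\label{sec:tables}

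In Table~\ref{tab:classical}, $n$ is the number of positive roots of $\hfr$ not orthogonal to $\rho$, and $\dim V(\rho)$ comes from Weyl's formula. In the row $A_{m-1}$ we have $n_0-n=(m-4)(m-5)/2>0$.

\begin{table}[H]
\centering
\renewcommand{\arraystretch}{1.15}
$\begin{array}{|c|c|c|c||c|c|c|c|}
\hline
\hfr&U&\gfr&\rho&n&n_0&\dim V(\rho)&\text{Item}\\ \hline\hline
A_1&S^3\CC^2&\fsp_4&6\pi_1&1&1&7&\text{(2.a)}\\
C_3&\Lambda^3_0\CC^6&\fsp_{14}&2\pi_3&6&6&84&\text{(2.b)}\\
A_5&\Lambda^3\CC^6&\fsp_{20}&2\pi_3&9&9&175&\text{(2.c)}\\
D_6&\text{half-spin}&\fsp_{32}&2\pi_5&15&15&462&\text{(2.d)}\\
E_7&\CC^{56}&\fsp_{56}&2\pi_7&27&27&1463&\text{(2.e)}\\
B_6&\text{spin}&\fsp_{64}&2\pi_6&21&31&&\\ \hline
D_5&\text{half-spin}&\fsl_{16}&\pi_4+\pi_5&14&14&210&\text{(2.h)}\\
A_4&\Lambda^2\CC^5&\fsl_{10}&\pi_2+\pi_3&8&8&75&\text{(2.i)}\\
A_{m-1}\ (m\ge6)&\Lambda^2\CC^m&\fsl_{m(m-1)/2}&\pi_2+\pi_{m-2}&4m-12&\binom m2-2&&\\
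E_6&\CC^{27}&\fsl_{27}&\pi_1+\pi_6&24&25&&\\ \hline
B_4&\text{spin}&\fso_{16}&\pi_3&12&12&84&\text{(2.j)}\\
F_4&\CC^{26}&\fso_{26}&\pi_3&20&22&&\\ \hline
\end{array}$
\medskip
\caption{The candidates in Proposition~\ref{prop:classical}. Items refer to Theorem~\ref{thm:adjoint}.}
\label{tab:classical}
\end{table}

\begin{table}[H]
\centering
\renewcommand{\arraystretch}{1.15}
$\begin{array}{|c||c|c|c|c|c|}
\hline
\gfr&G_2&F_4&E_6&E_7&E_8\\ \hline\hline
n_0&2&7&10&16&28\\
\dim\gfr/(n_0+3)&14/5&26/5&6&7&8\\ \hline
\text{first }(r,k)\text{ with }rk\ge2n_0&(2,3)&(3,6)&(4,5)&(4,8)&(6,10)\\
2r(k+1)/(k+2)&16/5&21/4&48/7&36/5&11\\ \hline
\end{array}$
\medskip
\caption{Failure of \eqref{eq:ineq} for exceptional $\gfr$.}
\label{tab:exceptional}
\end{table}

\end{document}
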